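\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Closest pairs of lines and triangles in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The closest line pair problem asks for the two nearest among $n$ given lines in $\IR^3$.
Chazelle, Edelsbrunner, Guibas, and Sharir solved it in $O(n^{8/5+\eps})$ time more than thirty years ago.
To our knowledge this bound has not been improved since, although an intersecting pair of lines can now be found in $O(n^{3/2+\eps})$ time.
In this paper, we close the gap between the two problems by computing the closest line pair in $O(n^{3/2+\eps})$ expected time.
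Furthermore, we obtain the same bound for the closest pair among segments and triangles, for the distance between two nonconvex polyhedra, and for the closest approach among linearly moving points in the plane.
\end{abstract}

\section{Introduction}
Measuring the clearance between objects in space is a basic geometric task, which arises in motion planning, tolerance checking, and simulation.
When the objects are points, the closest pair can be found in $O(n\log n)$ time.
For long and thin objects, the model problem is the \textit{closest line pair} problem: given $n$ lines in $\IR^3$, find two whose Euclidean distance is minimum.
The same difficulty appears in computing the distance between two nonconvex polyhedra, since this distance may be realized by interior points of two edges.

There are two obstacles to solving these problems quickly.
First, a line has four degrees of freedom, and range searching in four dimensions leads to a running time of about $n^{8/5}$.
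Second, the usual packing arguments fail for lines.
For example, two layers of parallel lines may have all distances at least $1$ and still contain $\Omega(n^2)$ pairs at distance below $1.01$.
Segments are more troublesome still, because we must also know whether the common perpendicular of two supporting lines ends inside the segments.

In this paper, we ask whether computing distances among such objects is any more expensive than the best known method for detecting an intersection.
We show that it is not.
Throughout, $\eps>0$ is an arbitrarily small constant.

\medskip\noindent
\textbf{Related work.}
The distance between two \textit{convex} polyhedra can be computed in linear time \cite{dk85}.
Chazelle et al.~\cite{cegs93} solved the closest line pair problem in $O(n^{8/5+\eps})$ time, and Pellegrini \cite{pel94} also gave a subquadratic algorithm.
Agarwal and Sharir \cite{as96} reached $O(n^{3/2+\eps})$ expected time for the width of a point set in $\IR^3$.
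That problem reduces to a closest-pair problem for two families of lines in a special position, with one family above the other.

Polynomial partitioning has since led to progress on \textit{intersection} problems.
Ezra and Sharir \cite{es22} showed how to detect an intersection among $n$ lines, or between two nonconvex polyhedra, in $O(n^{3/2+\eps})$ time, and Agarwal et al.~\cite{aaeks22} extended the approach to other flat objects.
For distances, Agarwal, Ezra, and Sharir \cite{aes24} improved the bounds for nearest-neighbor searching between \textit{points} and lines.
For a query line among lines, they give roughly $n^4$ space with logarithmic query time, or linear space with roughly $n^{3/4}$ query time; the corresponding offline exponent is again $8/5$.
We know of no worst-case exponent below $8/5$ for the closest pair of lines, segments, or triangles.

\medskip\noindent
\textbf{Our contributions.}
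Our results are listed in Table~\ref{tab-results}.
All the algorithms are exact, and randomization affects only the running time.
The input objects may be parallel, coplanar, or intersecting.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
\hline
Problem & Source & Expected time \\
\hline
Closest pair of lines; $k$-th smallest distance & Theorem~\ref{thm-lines} & $O(n^{3/2+\eps})$ \\
\hline
All $K$ pairs of triangles closer than a given $\delta$ & Theorem~\ref{thm-triangles} & $O(n^{3/2+\eps}+n\sqrt{K})$ \\
\hline
Closest pair of segments or triangles & Theorem~\ref{thm-triangles} & $O(n^{3/2+\eps})$ \\
\hline
Distance between two nonconvex polyhedra & Theorem~\ref{thm-polyhedra} & $O(n^{3/2+\eps})$ \\
\hline
Closest approach of moving points in $\IR^2$ & Theorem~\ref{thm-moving} & $O(n^{3/2+\eps})$ \\
\hline
\end{tabular}
\caption{Running times of our algorithms. Except in the last row, the objects are in $\IR^3$.}
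\label{tab-results}
\end{table}

We do not prove a matching lower bound.
However, an exponent below $3/2$ for the closest line pair would also improve the best bound we know for deciding whether two of $n$ lines meet \cite{es22}.

\medskip\noindent
\textbf{Overview of our techniques.}
Our starting point is an idea of Chan, Rahul, and Xue \cite{crx19} for range closest-pair search.
They divide the points in a query range into a large part, which is handled in bulk, and a small leftover set.
Given an upper bound $\delta$ on the answer, they report everything inside a cube of side $O(\delta)$ around each leftover point, and a packing argument shows that this is cheap.

We apply this idea to segments and triangles, with the \textit{vertices} as the leftover set.
Although packing says nothing about the number of objects near a line, it does bound the number of objects near a vertex.
By convexity, every pair of edges that is not caught by one of the cubes behaves like a pair of full lines that cross in a suitable projection.
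These pairs form the part that is handled in bulk (Section~\ref{sec-triangles}).

For the bulk part, we represent a line by the planes that contain it, which form a curve in the three-dimensional space of planes.
The planes tangent to a cylinder also form a curve.
Comparing the distance between two lines with $\delta$ then amounts to asking which of two curves passes above the other (Section~\ref{sec-lines}).
Looking at common normals is a classical device in width computation \cite{cegs93}.
Comparing heights through the cells of a partitioning polynomial goes back to the work of Aronov and Sharir on depth cycles \cite{ars18}; see also \cite{es22,aaeks22}.

For two polyhedra, packing is unavailable, because the faces of one polyhedron can be arbitrarily close to each other.
We still deal with the vertices first and exploit the resulting separation.
We then cut the edges so that their endpoints lie over a fixed planar curve, which saves one parameter (Section~\ref{sec-polyhedra}).
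Lowering the number of parameters by cutting objects along a fixed partition is also a theme of \cite{es22,aaeks22}.

\section{Preliminaries} \label{sec-prelim}
As in \cite{es22,aaeks22}, we use the real RAM in which operations on constantly many polynomials of constant degree take constant time \cite{bpr06}.
All semialgebraic sets and functions below have constant complexity.
Hidden constants may depend on this complexity and on $\eps$, but not on numerical coefficients such as $\delta$.
For $x\in\IR^3$ we write $x=(\bar x,x_3)$, where $\bar x\in\IR^2$.

We need five known results.
In them, $D$ and $r$ are arbitrarily large constants.
The constants hidden in the number of cells and in the number of objects per cell do not depend on $D$ or $r$.

\begin{lemma} \label{lem-partition}
\textnormal{\bf (Partition lemma \cite{guth15,aaez21})}
For $n$ semialgebraic curves in $\IR^3$, one can find in $O(n)$ expected time a nonzero polynomial $f$ of degree $O(D)$, with zero set $Z(f)$, such that each of the $O(D^3)$ components of $\IR^3\setminus Z(f)$ meets $O(n/D^2)$ curves.
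\end{lemma}

\begin{lemma} \label{lem-cad}
\textnormal{\bf (Cylindrical decomposition \cite{bpr06})}
For a trivariate polynomial $f$ of constant degree, one can partition $\IR^3$ in $O(1)$ time into $O(1)$ connected semialgebraic cells on which $f$ has constant sign.
The vertical projections of the cells form a partition of $\IR^2$ into points, simple arcs, and open regions.
Over each planar cell, the cells are the graphs of continuous functions $\xi_1<\dots<\xi_s$ and the bands between, below, and above these graphs.
\end{lemma}

\begin{lemma} \label{lem-cutting}
\textnormal{\bf (Cutting lemma \cite{cegs91,am94})}
For $n$ trivariate polynomials of constant degree, one can partition $\IR^3$ in $O(n)$ expected time into $O(r^{3+\eps})$ semialgebraic cells, on each of which all but at most $n/r$ of the polynomials have constant sign.
\end{lemma}

\begin{lemma} \label{lem-envelope}
\textnormal{\bf (Envelope lemma \cite{hs94,ass96,sa95})}
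Let $\mathcal{F}$ be a set of $n$ partially defined bivariate semialgebraic functions, taken to be $-\infty$ where undefined.
\begin{enumerate}
\item[\rm(a)] The upper envelope of $\mathcal{F}$ has complexity $O(n^{2+\eps})$. After $O(n^{2+\eps})$ preprocessing time, it can be evaluated at any point in $O(\log n)$ time.
\item[\rm(b)] In $O(n)$ expected time, one can find $\mathcal{F}'\subseteq\mathcal{F}$ of size $O(r\log r)$ and a partition of $\IR^2$ into $O(r^{2+\eps})$ semialgebraic cells such that, for each cell, at most $n/r$ functions exceed the upper envelope of $\mathcal{F}'$ somewhere in that cell.
\end{enumerate}
\end{lemma}

\noindent
Part (b) is the usual consequence of (a): take a $(1/r)$-net $\mathcal{F}'$ and decompose the projection of its envelope into trapezoids.

\begin{lemma} \label{lem-chan}
\textnormal{\bf (Randomized optimization \cite{chan99})}
Suppose that an instance of size $n$ of a minimization problem can be split in linear time into $O(1)$ instances of size at most $\lceil\alpha n\rceil$, for a constant $\alpha<1$, whose smallest optimum is the optimum of the instance.
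If one can decide in $O(n^c)$ expected time, $c\ge1$, whether the optimum is less than a given number, then one can compute the optimum in $O(n^c)$ expected time.
\end{lemma}

All our recursions have the form
\begin{equation} \label{eq-rec}
T(n)\le c\,\kappa^{3/2+\eps}\,T(cn/\kappa)+C_\kappa\, n^{3/2+\eps},
\end{equation}
where $\kappa$ is a constant of our choice and $c$ does not depend on $\kappa$.
Instances of constant size are solved by brute force.
Taking $\kappa^\eps\ge 2c^{5/2+2\eps}$ gives $T(n)=O(n^{3/2+2\eps})$ by induction.
Since $\eps$ is arbitrary, we rescale it without comment.

\medskip\noindent
\textbf{Tame tests.}
A \textit{test} is a function $\varphi(a,b)$ of two objects of constant size that takes $O(1)$ values.
A \textit{block} is a product $A'\times B'$ of two nonempty sets of objects, stored as two lists.
Its \textit{weight} is $(|A'|+|B'|)^{3/2}$.
We call $\varphi$ \textit{tame} if the following holds for every $\eps>0$.
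Given sets $A,B$ with $|A|+|B|\le n$, one can partition $A\times B$ in $O(n^{3/2+\eps})$ expected time into blocks of total weight $O(n^{3/2+\eps})$, on each of which $\varphi$ is constant.

Running an $O(m^{3/2+\eps})$-time algorithm on every block, where $m$ is the number of objects in the block, costs $O(n^{3/2+2\eps})$ in total.
In particular, we can refine the blocks of one tame test by another, so \textit{any function of $O(1)$ tame tests is tame}.
A test that depends on only one of its arguments is trivially tame.
For a tame test, the blocks let us count the pairs with a given value, draw one of them uniformly, or list them in time linear in their number.

A \textit{three-parameter test} is a semialgebraic function of three real numbers derived from $a$ and three real numbers derived from $b$.
The next lemma is standard.

\begin{lemma} \label{lem-three}
Every three-parameter test is tame.
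\end{lemma}
\begin{proof}
It suffices to treat the sign of one polynomial $F(\alpha_a,\beta_b)$ with $\alpha_a,\beta_b\in\IR^3$.
Apply Lemma~\ref{lem-cutting} to the polynomials $F(\cdot,\beta_b)$.
In each cell, the points $\alpha_a$ in the cell and the polynomials of constant sign on it give at most three blocks.
For the remaining pairs, divide the points of each cell into groups of size $O(n/r^3)$.
This gives $O(r^{3+\eps})$ subproblems with $O(n/r^3)$ objects of $A$ and $O(n/r)$ objects of $B$.
Repeating the step with the roles exchanged gives $O(r^{6+2\eps})$ subproblems of size $O(n/r^4)$.
Both the time and the weight satisfy (\ref{eq-rec}) with $\kappa=r^4$.
\end{proof}

A plane in $\IR^3$ has three parameters once we scale one coefficient of its normal to $\pm1$ and record which one it is.
Hence it is a tame test whether a point derived from $a$ lies in a polyhedral set of constant complexity derived from $b$.

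\section{Closest pair of lines} \label{sec-lines}

\subsection{Comparing curves}
Fix a continuous semialgebraic function $w:\IR^2\to\IR$.
Suppose that every object $a$ carries a line $\lambda_a\subset\IR^2$ and an affine function $h_a:\IR^2\to\IR$.
If $\lambda_a$ and $\lambda_b$ are not parallel, let $g_{ab}$ be their crossing point, and define
\[
\varphi(a,b)=\operatorname{sign}\bigl(h_a(g_{ab})-h_b(g_{ab})-w(g_{ab})\bigr).
\]
Parallel pairs receive a separate value.
We show that $\varphi$ is tame.

Being parallel is a three-parameter test, so we may assume that $A\times B$ has no parallel pair.
We \textit{lift} a point $g\in\lambda_a$ to $(g,h_a(g))$ for $a\in A$, and a point $g\in\lambda_b$ to $(g,h_b(g)+w(g))$ for $b\in B$.
Every object thus becomes a curve in $\IR^3$, and $\varphi(a,b)$ compares the heights of the two lifts of $g_{ab}$.

\smallskip\noindent
\textbf{Procedure.}
We build a recursion tree.
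A node holds subsets of $A$ and $B$, with a \textit{domain} $J_a\subseteq\lambda_a$ for each of its objects $a$.
The node is \textit{responsible} for those of its pairs $(a,b)$ with $g_{ab}\in J_a\cap J_b$.
At the root, the domains are the full lines.

At a node with $m$ objects, we apply Lemma~\ref{lem-partition} to their curves and Lemma~\ref{lem-cad} to the resulting polynomial $f$.
For every component $\omega$ of $\IR^3\setminus Z(f)$, we create a child with the objects whose curves meet $\omega$.
Their domains are restricted to the points that lift into $\omega$.
A domain gains $O(1)$ breakpoints per level and the depth is $O(\log n)$, so it always consists of $O(\log n)$ points and intervals.

It remains to treat the pairs for which the node is responsible but no child is.
Cut every domain into $O(\log n)$ \textit{pieces}, each a point or an open interval whose lift lies in one cell of the cylindrical decomposition.
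For pieces $I$ of $a$ and $I'$ of $b$, the test $g_{ab}\in I\cap I'$ is tame.
Indeed, it is determined by the side of $\lambda_b$ on which each endpoint of $I$ lies, the analogous information for $I'$, and the sign of the determinant of the two directions.
Partition the pairs of pieces into blocks according to this test, the cells $\Delta,\Delta'$ containing the two lifts, and whether each piece is a point.
Discard the blocks in which the test fails, and those in which $\Delta$ and $\Delta'$ lie in the same component $\omega$.

In a remaining block, $\Delta$ and $\Delta'$ lie over the same planar cell, because both projections contain $g_{ab}$.
There are three cases.
\begin{enumerate}
\item If $\Delta\ne\Delta'$, then their vertical order determines $\varphi$, and we output the block.
\item If $\Delta=\Delta'$ and the pieces on one side are points, then such a piece gives $g_{ab}$ itself.
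So $\varphi$ is a three-parameter test, whose parameters are the lift of that point and the coefficients of the other affine function.
We refine the block by Lemma~\ref{lem-three}.
\item If $\Delta=\Delta'$ and all pieces are intervals, then the planar cell contains two crossing intervals and is therefore open.
Since the block was not discarded, $\Delta\subseteq Z(f)$.
A nonzero polynomial cannot vanish on an open band, so $\Delta$ is a graph.
Thus $\varphi=0$, and we output the block.
\end{enumerate}

We now check that the output is a partition.
A pair for which the node is responsible has exactly one pair of pieces containing $g_{ab}$.
If both lifts lie in the same component, then exactly one child is responsible for the pair.
Otherwise no child is, and the pair appears in exactly one block output at the node.

\smallskip\noindent
\textbf{Analysis.}
A node with $m$ objects has $O(m\log n)$ pieces, so it contributes $O(m^{3/2+\eps}\log^2 n)$ to the time and to the weight.
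It has $O(D^3)$ children with $O(m/D^2)$ objects each.
Up to the common factor $\log^2 n$, this is (\ref{eq-rec}) with $\kappa=D^2$.
We have proved the following.

\begin{lemma} \label{lem-curves}
The test $\varphi$ is tame.
\end{lemma}

\subsection{Comparing distances}
Let $\ell_a=p+\IR u$ and $\ell_b=q+\IR v$ be lines in $\IR^3$, and fix a unit vector $e$.
If $\ip{u\times v}{e}\ne0$, let $\nu$ be the unit vector orthogonal to $u$ and $v$ with $\ip{\nu}{e}>0$, and put
\[
d_e(a,b)=\ip{\nu}{p-q}.
\]
Then $|d_e(a,b)|=\dist(\ell_a,\ell_b)$.

\begin{lemma} \label{lem-signed}
For every $c\in\IR$, the sign of $d_e(a,b)-c$ is a tame test, where pairs with $\ip{u\times v}{e}=0$ receive a separate value.
\end{lemma}
\begin{proof}
Choose coordinates with $e=(0,0,1)$, and set aside the vertical lines.
Define
\[
\lambda_a=\{g\in\IR^2:\ip{(g,1)}{u}=0\},\qquad h_a(g)=\ip{(g,1)}{p},\qquad w(g)=c\sqrt{1+|g|^2},
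\]
and define $\lambda_b,h_b$ in the same way from $v,q$.
The lines $\lambda_a,\lambda_b$ are nonparallel exactly when $\ip{u\times v}{e}\neq0$.
In that case, for $g=g_{ab}$ we have $\nu=(g,1)/\sqrt{1+|g|^2}$, and hence
\[
h_a(g)-h_b(g)-w(g)=\bigl(d_e(a,b)-c\bigr)\sqrt{1+|g|^2}.
\]
The claim follows from Lemma~\ref{lem-curves}.
\end{proof}

It follows that the sign of $\dist(\ell_a,\ell_b)-\delta$ is tame for every $\delta$.
For nonparallel lines, use Lemma~\ref{lem-signed} with $c=\pm\delta$ and the three coordinate vectors $e$.
For parallel lines, the distance equals the distance between their points nearest to the origin, which gives a three-parameter test.
Comparing the indices of two input objects is also a three-parameter test, so we can restrict attention to unordered pairs of distinct objects.

To find the $k$-th smallest distance, we run randomized selection on the implicit list of distances.
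We maintain an open interval containing the answer and draw a uniformly random pair whose distance $\delta$ lies in it.
We then count the distances below $\delta$ and those equal to $\delta$, and either stop or shrink the interval.
Each round uses $O(1)$ tame tests, and the expected number of rounds is $O(\log n)$.

\begin{theorem} \label{thm-lines}
Given $n$ lines in $\IR^3$, one can find their closest pair, or a pair with the $k$-th smallest distance for any given $k$, in $O(n^{3/2+\eps})$ expected time.
\end{theorem}

\section{Closest pair of segments and triangles} \label{sec-triangles}
By a \textit{simplex} we mean a closed triangle, a closed segment, or a point.
Let $\mathcal{S}$ be a set of $n$ simplices in $\IR^3$, and let $\delta>0$.
In this section, we show how to report the $K$ pairs at distance less than $\delta$, and then how to choose $\delta$.

We first introduce two tests.
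A segment \textit{pierces} a triangle if it meets the relative interior of the triangle and its endpoints lie strictly on opposite sides of the plane of the triangle.
The \textit{orientation} of two directed lines is the sign of $\ip{u\times v}{p-q}$.
It is tame, since it equals the sign of $d_e\cdot\ip{u\times v}{e}$ for any coordinate vector $e$ with $\ip{u\times v}{e}\neq 0$, and is zero if there is no such $e$.
A line crosses the interior of a triangle transversally iff it has the same nonzero orientation with all three cyclically directed edges.
Hence piercing is tame.

Next, fix a constant-size set $E$ of unit vectors such that every unit vector has inner product greater than $3/4$ with some member of $E$.
Let $a,b$ be segments with supporting lines $\ell_a,\ell_b$.
We say that $(a,b)$ is \textit{$e$-near} if $d_e(a,b)$ is defined and
\[
\ip{\nu}{e}>3/4,\qquad 0\le d_e(a,b)<\delta .
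\]
This test is tame by Lemmas~\ref{lem-three} and~\ref{lem-signed}, since $\nu$ depends only on the two directions.
Every nonparallel pair with $\dist(\ell_a,\ell_b)<\delta$ is $e$-near for some $e\in E$: orient the common normal so that $\ip{\nu}{p-q}\ge0$, and then choose $e$.

\smallskip\noindent
\textbf{Procedure.}
For every vertex $p$ of an input simplex, let $\Box_p$ be the closed axis-parallel cube of side $4\delta$ centered at $p$.
Call a pair $\{S,T\}$ of simplices a \textit{candidate} if, in one of its two orders,
\begin{enumerate}
\item[(C1)] $T$ meets $\Box_p$ for a vertex $p$ of $S$; or
\item[(C2)] an edge of $S$ pierces $T$; or
\item[(C3)] for some $e\in E$, an edge $a$ of $S$ and an edge $b$ of $T$ are $e$-near, and their projections along $e$ intersect.
\end{enumerate}
Condition (C1) says that $p$ lies in the Minkowski sum of $T$ and a cube, so it is tame.
The last part of (C3) is decided by point--line tests in the plane.
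Therefore being a candidate is tame.
We list all candidates, compute their distances, and output those at distance less than $\delta$.

The correctness rests on two observations.

\begin{lemma} \label{lem-features}
If $\dist(S,T)<\delta$ for simplices $S,T$, then, possibly after exchanging them,
\textnormal{(i)} a vertex of $S$ is at distance less than $\delta$ from $T$, or
\textnormal{(ii)} an edge of $S$ pierces $T$, or
\textnormal{(iii)} an edge of $S$ is at distance less than $\delta$ from a nonparallel edge of $T$.
\end{lemma}
\begin{proof}
Let $z$ be the point of the Minkowski difference $S-T$ nearest to the origin.
Take a vertex $(x,y)$ of the polytope $\{(x,y)\in S\times T:x-y=z\}$.
Let $F$ and $G$ be the faces of $S$ and $T$ that contain $x$ and $y$ in their relative interiors.
No nonzero vector is parallel to both faces, for otherwise $(x,y)$ could slide in two opposite directions.
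If one face is a point we have (i), and if both are edges we have (iii).
Otherwise they are an edge and a triangle whose directions span $\IR^3$.
By minimality $z$ is orthogonal to both, so $z=0$ and we have (ii).
\end{proof}

\begin{lemma} \label{lem-convex}
Let $a,b$ be segments such that each endpoint of either one is at distance at least $\rho$ from the other.
Then $\{(x,y)\in\ell_a\times\ell_b:|x-y|<\rho\}$ is either contained in $a\times b$ or disjoint from it.
\end{lemma}
\begin{proof}
This set is convex, and it misses the boundary of the rectangle $a\times b$ in the plane $\ell_a\times\ell_b$.
\end{proof}

Consider a pair $\{S,T\}$ that fails (C1) in both orders.
We claim that it is a candidate iff $\dist(S,T)<\delta$.
Lemma~\ref{lem-convex} applies, with $\rho=2\delta$, to any edge $a$ of $S$ and any edge $b$ of $T$.
Suppose that $(a,b)$ is $e$-near.
Let $(x,y)\in\ell_a\times\ell_b$ be the unique pair with $x-y\in\IR e$, and let $(x',y')$ be the pair realizing the distance between the lines.
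Then
\[
|x-y|=d_e(a,b)/\ip{\nu}{e}<2\delta,\qquad |x'-y'|<\delta .
\]
If $\dist(a,b)<\delta$, then Lemma~\ref{lem-convex} gives $(x,y)\in a\times b$, so the projections intersect.
Conversely, if the projections intersect, then $(x,y)\in a\times b$.
Lemma~\ref{lem-convex} now gives $(x',y')\in a\times b$, so $\dist(a,b)<\delta$.
The claim follows from Lemma~\ref{lem-features}, as case (i) is excluded and piercing implies distance zero.
In particular, the procedure misses no pair.

\smallskip\noindent
\textbf{Analysis.}
By the claim, at most $K$ candidates fail (C1).
For the others we use the packing argument of \cite{crx19}, allowing for $K$ exceptional pairs.

\begin{lemma} \label{lem-packing}
Each cube $\Box_p$ meets $O(1+\sqrt K)$ simplices.
\end{lemma}
\begin{proof}
Divide $\Box_p$ into $8^3$ cubes of side $\delta/2$, each of diameter less than $\delta$.
If $j$ simplices meet one of them, then $\binom j2\le K$.
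\end{proof}

There are at most $3n$ cubes, and $K\le n\sqrt K$.
So there are $O(n+n\sqrt K)$ candidates, and the procedure takes $O(n^{3/2+\eps}+n\sqrt K)$ expected time.

To find the closest pair, we choose $\delta$ by sampling, in the manner of Rabin \cite{rabin76}.
Draw $n$ of the $M=\binom n2$ pairs independently and uniformly, and let $\delta$ be the smallest distance among them.
If $\delta=0$ we are done.
Otherwise we report all pairs at distance less than $\delta$, and return the closest pair seen.
The event $K\ge j$ implies that none of the $j$ closest pairs was drawn, with ties broken in any fixed way.
Hence
\[
\mathbf{E}[K]\le\sum_{j=1}^M(1-j/M)^n\le M/(n+1)\le n ,
\]
and $\mathbf{E}[n\sqrt K]\le n^{3/2}$ by concavity.

\begin{theorem} \label{thm-triangles}
Given $n$ triangles, segments, and points in $\IR^3$, one can find their closest pair in $O(n^{3/2+\eps})$ expected time.
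For any given $\delta>0$, one can report the $K$ pairs at distance less than $\delta$ in $O(n^{3/2+\eps}+n\sqrt K)$ expected time.
\end{theorem}

\section{Distance between two polyhedra} \label{sec-polyhedra}
Suppose now that each of the $n$ simplices is red or blue, and that we want the closest red--blue pair.
Halving both color classes yields four subproblems.
By Lemma~\ref{lem-chan}, it therefore suffices to decide, for a given $\delta>0$, whether some red--blue pair is at distance less than $\delta$.
We check the three cases of Lemma~\ref{lem-features}.
Case (ii) is a tame test, so only cases (i) and (iii) need discussion.

\subsection{Vertices}
For a vertex $p$ and a simplex $T$ of the other color, let $y$ be the point of $T$ nearest to $p$.
The map $p\mapsto y$ is affine on each of $O(1)$ polyhedral regions, so the test $p_3\ge y_3$ is tame.
Consider a block with $m$ objects on which it holds; the other blocks are symmetric.
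Define
\[
F_T(\xi)=\sup\{z:\dist((\xi,z),T)<\delta\}\qquad(\xi\in\IR^2).
\]
Moving $p$ upward cannot decrease its distance from $T$.
Indeed, for $t\ge0$ and $y'\in T$, the convexity of $T$ gives
\[
\ip{p+(0,0,t)-y'}{p-y}\ge|p-y|^2 ,
\]
so $|p+(0,0,t)-y'|\ge|p-y|$.
Hence, within the block, $\dist(p,T)<\delta$ iff $p_3<F_T(\bar p)$.

Divide the functions $F_T$ into $O(\sqrt m)$ groups of size $O(\sqrt m)$.
Build the envelope of each group by Lemma~\ref{lem-envelope}(a), and evaluate it at all the vertices of the block.
This takes $O(m^{3/2+\eps})$ time, so case (i) is decided in $O(n^{3/2+\eps})$ expected time overall.

\subsection{Edges}
We may now assume that every vertex is at distance at least $\delta$ from every simplex of the other color.
For each $e\in E$, partition the pairs of a red edge and a blue edge into blocks, and keep the blocks of $e$-near pairs.
Fix such a block, and choose coordinates with $e=(0,0,1)$.

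\begin{lemma} \label{lem-cap}
Let $(a,b)$ be $e$-near.
Suppose that $x\in\ell_a$ and $y\in\ell_b$ satisfy $x=y+\delta\mu-\tau e$, where $\tau>0$ and $\mu$ is a unit vector with $\mu_3>3/4$.
Then $|x-y|<\delta$.
\end{lemma}
\begin{proof}
We have $0\le d_e(a,b)=\ip{\nu}{x-y}\le\delta-\tau\nu_3$.
Hence $\tau<4\delta/3<2\delta\mu_3$, and $|x-y|^2=\delta^2-\tau(2\delta\mu_3-\tau)<\delta^2$.
\end{proof}

For an $e$-near pair, the vectors $u,v,e$ are linearly independent.
So there are unique $x_{ab}\in\ell_a$, $y_{ab}\in\ell_b$, and $\tau\in\IR$ with
\begin{equation} \label{eq-witness}
x_{ab}=y_{ab}+\delta\nu-\tau e .
\end{equation}
Taking the inner product with $\nu$ gives $\tau=(\delta-d_e(a,b))/\nu_3>0$.
Thus $|x_{ab}-y_{ab}|<\delta$ by Lemma~\ref{lem-cap}.
We call $(a,b)$ a \textit{hit} if $x_{ab}\in a$ and $y_{ab}\in b$.
Every hit has $\dist(a,b)<\delta$.
Conversely, by our assumption on the vertices and Lemma~\ref{lem-convex} with $\rho=\delta$, every $e$-near pair of input edges with $\dist(a,b)<\delta$ is a hit.
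It therefore suffices to solve the following problem on each block.

\begin{problem} \label{prob-hit}
\textnormal{\bf (Hit detection)}
Given sets $A,B$ of $m$ segments in total, such that all pairs in $A\times B$ are $e$-near, either find a pair with $\dist(a,b)<\delta$ or correctly declare that there is no hit.
\end{problem}

Nothing is assumed about the endpoints in this problem, so we are free to cut the segments.
A piece keeps the supporting line of its segment, even if it is a single point.
The problem is symmetric: exchanging $A$ and $B$ while replacing $e$ by $-e$ replaces $\nu$ by $-\nu$, and preserves both nearness and (\ref{eq-witness}).

Call a set of segments \textit{anchored} if all their endpoints project into one given semialgebraic set $W\subset\IR^2$ of constant complexity and dimension at most one.

\begin{lemma} \label{lem-anchored}
If $A$ is anchored, then the test $x_{ab}\in a$ is tame on $A\times B$.
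\end{lemma}
\begin{proof}
By (\ref{eq-witness}), $\bar x_{ab}$ is the crossing point of the projections of $\ell_a$ and $\ell_b+\delta\nu$.
So $x_{ab}\in a$ iff the projected endpoints of $a$ are not strictly on the same side of the latter line.
For an endpoint $p$, this side is the sign of
\[
\det(\bar p-\delta\bar\nu,\bar v)-\det(\bar q,\bar v),
\]
where $\ell_b=q+\IR v$.
Split $W$ into $O(1)$ points and arcs, each arc being a graph over a coordinate axis.
Scale each direction vector so that one of its first two coordinates is $1$.
The part of $W$ containing $\bar p$ and the coordinate that is scaled are tests of a single object.
Once they are fixed, $a$ contributes one coordinate of $\bar p$ and two coordinates of $u$.
The segment $b$ contributes two coordinates of $v$ and the number $\det(\bar q,\bar v)$.
Since $\nu$ is a semialgebraic function of $u$ and $v$, this is a three-parameter test.
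\end{proof}

By symmetry, Problem~\ref{prob-hit} can be solved in $O(m^{3/2+\eps})$ expected time when both sets are anchored.
We next reduce the general case to the case in which $A$ is anchored, without cutting any segment of $B$.

\smallskip\noindent
\textbf{Procedure.}
For $b\in B$, define
\[
G_b(\xi)=\sup\{z:(\xi,z)=y+\delta\mu \text{ for some } y\in b \text{ and unit vector } \mu \text{ with } \mu_3>3/4\}.
\]
Apply Lemma~\ref{lem-envelope}(b) to these functions.
Let $B'\subseteq B$ be the resulting constant-size subset.
For each cell $\sigma$, let $B_\sigma$ be the set of the at most $m/r$ segments whose functions exceed the envelope of $B'$ somewhere in $\sigma$.
Compute $\dist(a,b)$ for all $a\in A$ and $b\in B'$, and stop if one of these distances is less than $\delta$.

Otherwise, let $W$ be the union of the boundaries of the cells.
The projection of each $a\in A$ meets $W$ in $O(1)$ points and closed intervals.
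Cut $a$ over these points and the endpoints of these intervals into closed pieces, and count each cut point as a piece too.
The pieces with both endpoints over $W$ form an anchored set $A_0$ of size $O(m)$.
We solve the problem for $A_0$ and $B$.

Every other piece contains an endpoint of $a$ that is not over $W$, so there are at most $2m$ such pieces.
Apart from a possible cut point, each of them lies over a single cell $\sigma$, and we assign it to $\sigma$.
Divide the pieces assigned to each cell into groups of size $O(m/r^2)$, and divide $B_\sigma$ into $r$ groups of size $O(m/r^2)$.
We recurse on every pair of groups belonging to the same cell.

We now check correctness.
Any pair found is valid, because pieces are subsets of the original segments.
Suppose that $(a,b)$ is a hit and that we did not stop at $B'$.
Put $x=x_{ab}$.
If $x$ lies in a piece of $A_0$, then the instance $(A_0,B)$ has a hit.
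Otherwise, $x$ lies in a piece assigned to a cell $\sigma$, and $\bar x\in\sigma$.
For every $b'\in B'$ we have $x_3\ge G_{b'}(\bar x)$, since otherwise Lemma~\ref{lem-cap} would give $\dist(a,b')<\delta$.
On the other hand, (\ref{eq-witness}) and $y_{ab}\in b$ give $x_3<G_b(\bar x)$.
Hence $b\in B_\sigma$, and one of the recursive instances has a hit.

\smallskip\noindent
\textbf{Analysis.}
There are $O(r^{2+\eps})$ groups of pieces in all, and each is paired with $r$ groups from $B$.
So we make $O(r^{3+\eps})$ recursive calls of size $O(m/r^2)$.
The other work is linear, except for one instance of size $O(m)$ with an anchored first set.
If such instances take $O(m^{3/2+\eps})$ time, we obtain (\ref{eq-rec}) with $\kappa=r^2$.
The complexity of $W$ depends only on $r$, so it affects only $C_\kappa$.

To solve an instance in which $A$ is anchored, run the same procedure with the roles of $A$ and $B$ exchanged.
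It cuts only segments of $B$ and passes to subsets of $A$.
Its nonrecursive instances therefore have both sets anchored, and are solved by Lemma~\ref{lem-anchored}.
Two applications of (\ref{eq-rec}) thus solve Problem~\ref{prob-hit} in $O(m^{3/2+\eps})$ expected time.
Summing over the blocks and applying Lemma~\ref{lem-chan}, we obtain the following.

\begin{theorem} \label{thm-polyhedra}
Given $n$ red and blue triangles, segments, and points in $\IR^3$, one can find the closest red--blue pair in $O(n^{3/2+\eps})$ expected time.
In particular, the distance between two arbitrary polyhedral surfaces with $n$ triangles in total can be computed within this time.
\end{theorem}

The theorem also applies to two solid polyhedra with connected boundaries.
We first test one vertex of each for containment in the other, which takes linear time.
If neither is contained, the distance between the solids is the distance between their boundaries.

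\appendix

\section{Closest approach of moving points}
Suppose that $n$ points move in the plane with constant velocities during a time interval $[0,t^*]$.
We want the smallest distance that ever occurs between two of them.
Gupta et al.~\cite{gjs96} gave a subquadratic algorithm for closest approach, and standard range searching with the four parameters of a trajectory leads to the exponent $8/5$.
Theorem~\ref{thm-triangles} does not apply directly, since only positions at equal times may be compared, but our method does.

Let $\delta>0$ be at most the closest-pair distance at time $0$ and at time $t^*$.
For points $a(t)=p+tu$ and $b(t)=q+tv$, put $P=p-q$ and $U=u-v$.
Call the pair \textit{close} if $|P+tU|<\delta$ for some $t\in[0,t^*]$.
We show that being close is tame.
A pair with $U=0$ is never close.

Use the planar analogue of $E$, and for $e\in E$ choose coordinates with $e=(0,1)$.
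If $U_1\neq0$, let $\nu$ be the unit normal of $U$ with $\nu_2>0$.
Call the pair $e$-near if $\nu_2>3/4$ and $0\le\ip{\nu}{P}<\delta$.
Every close pair is $e$-near for some $e$.
To see that this test is tame, apply Lemma~\ref{lem-curves}, for $c\in\{0,\delta\}$, to
\[
\lambda_a=\{(g,s):s=gu_1+u_2\},\qquad h_a(g,s)=gp_1+p_2,\qquad w(g,s)=c\sqrt{1+g^2}.
\]
The lines $\lambda_a,\lambda_b$ cross at $g=-U_2/U_1$, and there $\nu=(g,1)/\sqrt{1+g^2}$.
So the lemma gives the sign of $\ip{\nu}{P}-c$.

For an $e$-near pair, define $t_0$ by $P_1+t_0U_1=\delta\nu_1$.
Then $P+t_0U=\delta\nu-\tau e$ with $\tau>0$, and the calculation in Lemma~\ref{lem-cap} gives $|P+t_0U|<\delta$.
The times at which the distance is less than $\delta$ form an interval that contains neither $0$ nor $t^*$.
Hence the pair is close iff $0<t_0<t^*$, that is, iff $P_1-\delta\nu_1$ and $P_1+t^*U_1-\delta\nu_1$ have opposite signs.
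These are three-parameter tests in $(p_1,u_1,u_2)$ and $(q_1,v_1,v_2)$.

Finally, let $\delta$ be the minimum of the closest-pair distances at times $0$ and $t^*$ and the closest approaches of $n$ random pairs.
If $\delta=0$ we are done.
Otherwise, as in Section~\ref{sec-triangles}, the expected number of close pairs is at most $n$, and we list and examine all of them.

\begin{theorem} \label{thm-moving}
Given $n$ points moving with constant velocities in $\IR^2$ and a time interval, one can compute the smallest distance between two of the points during that interval in $O(n^{3/2+\eps})$ expected time.
\end{theorem}

\end{document}
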